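\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{question}[thm]{Question}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ta}{Ta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Brt}{\Br_{\mathrm{tr}}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ic}{\mathfrak{c}}
\newcommand{\itr}{\mathfrak{t}}
\newcommand{\iP}{\mathfrak{P}}

\begin{document}

\title{The Brauer groups of $J_0(N)$ and $X_0(N)\times X_0(N)$,\\ and modular forms of weight one.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we determine, for prime $N$, the transcendental Brauer groups of the abelian variety $J_0(N)$ and of the surface $X_0(N)\times X_0(N)$. The first of these turns out to be the space of cusp forms of weight one modulo~2.

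Let $G$ be the absolute Galois group of $\Q$. The transcendental Brauer group $\Brt(V)$ of a smooth projective variety $V/\Q$ is the image of $\Br(V)$ in $\Br(\overline V)$, where $\overline V$ is the base change of $V$ to $\overline\Q$.

Skorobogatov and Zarhin proved that $\Brt(V)$ is finite for abelian varieties~\cite{SZ1} and for products of curves~\cite{SZ3}. Their proofs rest on Faltings' theorems and do not give the group. In~\cite{SZ2} they expressed it, for a product of two elliptic curves, in terms of those Galois homomorphisms between torsion subgroups which do not come from homomorphisms of the curves. Newton~\cite{newton} used this to treat squares of elliptic curves with complex multiplication. For a Jacobian of large dimension one has to find the Galois endomorphisms of the $m$-torsion for every $m$, including those $m$ at which the Galois representation degenerates. We know of no earlier determination of either of our two groups for any $N$ for which $X_0(N)$ has genus at least~2.

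Throughout, $N\ge5$ is prime, $X=X_0(N)$ and $J=J_0(N)$. We write $\T\subset\End(J)$ for the ring generated by all the Hecke operators $T_m$, and $n$ for the numerator of $(N-1)/12$. Let $S_1$ be the space of Katz cusp forms of weight one for $\Gamma_0(N)$ over $\F_2$. These are the Katz cusp forms for $\Gamma_1(N)$ that are fixed by the diamond operators.

\begin{thm}\label{main}
There are isomorphisms
$$\Brt(J)\cong S_1\qquad\text{and}\qquad \Brt(X\times X)\cong \Z/n\Z\oplus S_1\oplus S_1.$$
For every $m\ge1$, the quotient of $\End_G(J[m])$ by $\T/m\T$ is isomorphic to the $m$-torsion of the second group.
\end{thm}

In particular $J$ has no transcendental Brauer classes of odd order, while the $\F_2$-dimension of $\Brt(J)$ is $\gg_\epsilon N^{1/2-\epsilon}$ for $N\equiv3\pmod 4$. The last assertion says exactly how far the isogeny theorem for $J$ fails modulo $m$.

The two copies of the weight one forms inside the mod~$p$ forms of weight~$p$ are familiar from the work of Gross~\cite{gross}, Wiese~\cite{wiese} and Calegari--Geraghty~\cite{CG}. The closest result to ours on the modular side is that of N.~Taylor~\cite{taylor}: the subring of $\T$ generated by the operators of odd index has index $\#S_1$. So this index is also the order of $\Brt(J)$.

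We split the problem over the maximal ideals of a Hecke algebra. Mazur's results~\cite{mazur} suffice except at the ordinary non-Eisenstein primes above~2, where the Tate module need not be free over $\T$. There we show that it is a cyclic Galois module, using the unbounded denominators theorem of Calegari, Dimitrov and Tang~\cite{CDT}. This gives $\Brt(J)$. For the surface we also construct a weight one form from each 2-torsion point that is unramified at~2.

\section{$\Brt$ and the Tate module}

Let $p$ be a prime and $\chi$ the $p$-adic cyclotomic character. For a $\Z_p[G]$-module $H$ put
$$U(H)=(H\otimes_{\Z_p}H)/\langle \gamma x\otimes\gamma y-\chi(\gamma)\,x\otimes y\rangle,\qquad \Lambda(H)=U(H)/\langle x\otimes x\rangle,$$
where $\gamma$ runs over $G$ and $x,y$ over $H$.

\begin{thm}\label{reduction}
The $p$-primary parts of $\Brt(X\times X)$ and $\Brt(J)$ are dual to the torsion subgroups of $U(\Ta_pJ)$ and $\Lambda(\Ta_pJ)$ respectively. Moreover
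$$\End_G(J[m])/(\T/m\T)\cong\Brt(X\times X)[m].$$
\end{thm}

The argument follows that of~\cite{SZ2}. Let $V$ be $X\times X$ or $J$, and take \'etale cohomology with coefficients in $\Q/\Z(1)$.

We first check that $H^2(V)\to H^2(\overline V)^G$ is onto. Since $V$ has a rational point, the Hochschild--Serre differentials into the bottom row vanish. This leaves
$$d_2:H^2(\overline V)^G\to H^2(G,H^1(\overline V)).$$
The corresponding map for $X$ is zero, because the class of the rational cusp $\infty$ accounts for all of $H^2(\overline X)$. The Abel--Jacobi map gives $H^1(\overline J)\cong H^1(\overline X)$, and restriction to $X\times\infty$ and $\infty\times X$ gives $H^1(\overline X\times\overline X)\cong H^1(\overline X)^2$. By functoriality $d_2=0$. The Kummer sequence now gives
$$\Brt(V)=H^2(\overline V)^G/(\NS(\overline V)\otimes\Q/\Z)^G.$$

We have $\End(\overline J)=\T$ by~\cite[II.9.5]{mazur}, and the Rosati involution is trivial on $\T$. So $\NS(\overline X\times\overline X)=\Z^2\oplus\T$ and $\NS(\overline J)=\T$, with trivial Galois action. The $p$-part of $H^2(\overline V)^G$ is the Pontryagin dual of $\Z_p^2\oplus U(\Ta_pJ)$ in the first case, and of $\Lambda(\Ta_pJ)$ in the second. By~\cite{faltings}, $U(\Ta_pJ)$ has the same rank as $\T$. Hence in both cases $\NS(\overline V)\otimes\Q/\Z$ is the maximal divisible subgroup of $H^2(\overline V)^G$. This proves the first assertion.

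The Weil pairing identifies $\End_G(J[m])$ with the $m$-torsion in the sum over $p$ of the duals of the $U(\Ta_pJ)$. This sum is $(\T\otimes\Q/\Z)\oplus\Brt(X\times X)$, so Theorem~\ref{reduction} is proved.

\medskip

Consider the $\Z_p$-subalgebra of $\T\otimes\Z_p$ generated by the $T_\ell$ for primes $\ell\nmid Np$. A primitive idempotent of this algebra cuts out a local factor $A$ of it, a factor $B\supset A$ of $\T\otimes\Z_p$, and a summand $H$ of $\Ta_pJ$. We call $(A,B,H)$ a \emph{block}. The Weil pairing is perfect on $H$, and $H\otimes\Q$ is free of rank two over $B\otimes\Q$. The group $G$ acts with determinant $\chi$, and with traces in $A$ by the Chebotarev theorem.

Let $\OO\subset\End_B(H)$ be the $\Z_p$-span of the image of $G$. It contains $A$, because $\tr\gamma=\gamma+\chi(\gamma)\gamma^{-1}$. It has the anti-involution $a^*=\tr a-a$, for which $\gamma^*=\chi(\gamma)\gamma^{-1}$. The relations defining $U(H)$ can therefore be written
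\begin{equation}\label{relations}
ax\otimes y=x\otimes a^*y\qquad(a\in\OO).
\end{equation}
In the same way $T_\ell x\otimes y=x\otimes T_\ell y$ in $U(\Ta_pJ)$ for $\ell\nmid Np$. So $U(\Ta_pJ)$ is the direct sum of the $U(H)$ over all blocks, and likewise for $\Lambda$.

Let $I\subset\T$ be the Eisenstein ideal. A block is \emph{Eisenstein} if $p\mid n$ and $B$ is the completion of $\T$ at $(I,p)$. By~\cite[II.14.1]{mazur}, the residual representation of every other block is irreducible. It is then absolutely irreducible. For odd $p$ this holds because it is odd. For $p=2$ it would otherwise cut out a nontrivial abelian extension of odd degree; this would be unramified outside~2, as inertia at $N$ is unipotent, and there is no such extension. By Carayol's theorem~\cite{carayol}, the representation on $H\otimes\Q$ is then conjugate to one with values in $\mathrm{GL}_2(A)$. Burnside's theorem and Nakayama's lemma give
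$$\OO\cong M_2(A)\quad\text{for every non-Eisenstein block.}$$

Finally, suppose that $A=B$ and that $H\cong A^2$. Sending $x\otimes y$ to the map $z\mapsto\det(y,z)\,x$ identifies $H\otimes_AH$, twisted by $\chi^{-1}$, with $M_2(A)$ under conjugation. In this case, therefore,
\begin{equation}\label{free}
U(H)\cong M_2(A)/[\OO,M_2(A)],
\end{equation}
and the tensors $x\otimes x$ correspond to matrices of trace zero.

\section{$J[I]$}

\begin{thm}\label{eisenstein}
For an Eisenstein block we have $A=B$, $U(H)\cong A\oplus\Z_p/n$ and $\Lambda(H)\cong A$.
\end{thm}

We use the following results of Mazur~\cite{mazur}.
\begin{itemize}
\item $\T/I\cong\Z/n$ (II.9.7), and $H$ is free of rank two over $B$ (II.16.3).
\item $IB$ is generated by $\eta=1+\ell-T_\ell$ for a suitable prime $\ell\nmid Np$ (II.18.10).
\item The cuspidal subgroup $C$ and the Shimura subgroup $\Sigma=\ker(J\to J_1(N))$ are cyclic of order $n$ and killed by $I$. The group $G$ acts trivially on $C$ and by the cyclotomic character on $\Sigma$ (II.11). Also $J(\Q)_{\rm tors}=C$ (III.1.2).
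\item $J$ has toric reduction at $N$, and $C$ maps isomorphically onto the component group (Appendix, Theorem~A.1).
\end{itemize}
The first two items give $B=\Z_p[\eta]=A$, so (\ref{free}) applies. Let $\iP$ be the maximal ideal of $A$. The $p$-part of $J[I]$ is $V=\eta^{-1}H/H\cong H/\eta H$, which is free of rank two over $\Z_p/n$. The $p$-part $C_p$ of $C$ is a direct summand of it.

Choose $\gamma_0\in G$ which is not scalar on $H/\iP H$. For odd $p$ we take a complex conjugation. For $p=2$ such an element exists because $H/\iP H\cong V[2]$ is not cyclic, so is not contained in $J(\Q)$. The map
$$M_2(A)\to A^2,\qquad a\mapsto(\tr a,\ \tr\gamma_0a)$$
is onto, and its kernel contains $[\gamma_0,M_2(A)]$. Both have two-dimensional image in $M_2(\F_p)$, so they are equal by Nakayama's lemma. Since $\tr(\gamma_0[\gamma,a])=\tr([\gamma_0,\gamma]a)$, we obtain
$$U(H)\cong A\oplus A/\ic,$$
where $\ic$ is the ideal generated by the entries of all the matrices $\gamma_0\gamma-\gamma\gamma_0$. We show that $\ic=\eta A$. The properties of $J[I]$ involved are known~\cite{csirik,ribet-torsion}, but they are quick to derive.

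Take a basis $e_1,e_2$ of $V$ with $e_1$ generating $C_p$. Then $\gamma e_1=e_1$ and $\gamma e_2=b(\gamma)e_1+\chi(\gamma)e_2$. If $ue_1+ve_2$ generates the $p$-part of $\Sigma$, then $v\,b=u\,(\chi-1)$, and one of $u,v$ is a unit. So one of the functions $b$ and $\chi-1$ is a multiple of the other. Hence $b(\gamma)(\chi(\gamma')-1)$ is symmetric in $\gamma$ and $\gamma'$, which says that $\gamma$ and $\gamma'$ commute on $V$. Thus $\ic\subset\eta A$.

Now let $H^t\subset H$ be the toric part at $N$. It is a saturated submodule, and $H^t\otimes\Q$ is free of rank one over $A\otimes\Q$. So $V^t=\eta^{-1}H^t/H^t$ has the same order as $\Z_p/n$. It meets $C_p$ trivially, and therefore $V=C_p\oplus V^t$. In particular $V$ is unramified at $N$.

Let $\sigma$ generate the pro-$p$ quotient of inertia at $N$. We can write $\sigma-1=\eta\nu$, with $\nu\in\End_A(H)$, $\nu^2=0$ and $\nu H\subset H^t$. By Grothendieck's description of the component group~\cite[\S11]{SGA}, the order of $H^t/(\sigma-1)H$ is at most that of $\Z_p/n$. This is already the order of $H^t/\eta H^t$, so $\nu H=H^t$.

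Modulo $\iP$, then, $\nu$ is a nonzero nilpotent matrix whose image is not the line given by $C_p$. A non-scalar matrix commuting with it has that image as its only eigenline. But $\gamma_0$ fixes $C_p$. Hence $[\gamma_0,\nu]$ has a unit entry, and $\eta\in\ic$.

This gives $U(H)$. The image of $x\otimes x$ is $(0,\det(x,\gamma_0x))$, and this generates $0\oplus\Z_p/n$ when $x$ and $\gamma_0x$ form a basis of $H$. Hence $\Lambda(H)\cong A$, and Theorem~\ref{eisenstein} is proved.

\section{$S_1$}

Let $k=\overline\F_2$ and $S=H^0(X_{\F_2},\Omega^1)$. We write elements of $S$ as $f=(\sum a_mq^m)\,dq/q$. The pairing $(t,f)\mapsto a_1(tf)$ identifies $S$ with $\Hom(\T,\F_2)$, and $a_m(T_2f)=a_{2m}(f)$. Put
$$D=\{f\in S:\ a_m(f)=0\text{ for all odd }m\}.$$
The next statement is essentially known~\cite{katz,gross,taylor}. We give the proof because Section~\ref{unramified} uses one of its steps.

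\begin{thm}\label{doubling}
We have $D\cong S_1$ and $D\cap T_2D=0$. The operator $T_2$ maps $D\oplus T_2D$ bijectively to itself.
\end{thm}

Let $Y=X_1(N)_k$. The Hasse invariant has weight one and $q$-expansion~1. Its zeros on $Y$ are the supersingular points, and they are simple. Call a function on $X_k$ \emph{admissible} if its pull-back to $Y$ has at most simple poles, all of them supersingular. Division by the Hasse invariant identifies $S_1$ with the space $L$ of admissible functions over $\F_2$ that vanish at both cusps.

In characteristic~2, $j$ is the twelfth power of the Hasse invariant divided by $\Delta$, and $dj/j=dq/q$. Under the Kodaira--Spencer isomorphism this differential is the square of the Hasse invariant. On $Y$ it thus has double zeros at the supersingular points, simple poles at the cusps, and no other zeros or poles. We claim the following.
\begin{quote}
$(*)$ If $y$ is admissible, then $y^2\,dq/q$ is regular on $X_k$ away from the cusps. At a cusp $P$ it has at most a simple pole, with residue $y(P)^2$.
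\end{quote}
This is clear at ordinary points. It is also clear at the cusps, where $j$ has a pole of odd order. At a supersingular point, the ramification index $e$ of $Y\to X_k$ is the order of a cyclic subgroup of $\mathrm{Aut}(E)/\{\pm1\}\cong A_4$, where $E$ is the supersingular curve. So $e\le3$. If $e=1$, the double zero of $dq/q$ cancels the pole of $y^2$. If $e>1$, then $y$ is regular at the point, and so is $dj/j$, because $j$ has even order $12/e$. This proves $(*)$.

Hence $y\mapsto y^2\,dq/q=y(q^2)\,dq/q$ maps $L$ injectively to $D$. Conversely, an element of $D$ is $z\,dq/q$ for a function $z$ with $dz=0$. So $z=y^2$, and the divisor of $dq/q$ on $Y$ shows that $y\in L$.

We have $T_2(y^2\,dq/q)=y\,dq/q$. If this lies in $D$, then $y$ is a square, so it has no poles and is zero. Lastly, the Hecke operator at~2 in weight one~\cite[\S4]{gross} is an endomorphism $\tau$ of $L$ which sends $\sum a_mq^m$ to $\sum a_{2m}q^m+\sum a_mq^{2m}$. So $T_2(y\,dq/q)=(y^2+\tau y)\,dq/q$. Thus $T_2$ acts on $D\oplus T_2D\cong L^2$ by the invertible matrix $\left(\begin{smallmatrix}0&1\\1&\tau\end{smallmatrix}\right)$. This proves Theorem~\ref{doubling}.

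\medskip

The space $D$ is stable under the $T_\ell$ with $\ell$ odd. It is therefore the direct sum of its components $D_H$ in the blocks with $p=2$. We call a block \emph{ordinary} if it is not Eisenstein, $p=2$, and $T_2$ is a unit in $B$.

\begin{thm}\label{other}
If $p=2$, then $B=A[T_2]$ and $D_H=\Hom(B/A,\F_2)$. For any $p$, if a block is neither Eisenstein nor ordinary, then $A=B$ and $U(H)=\Lambda(H)\cong A$.
\end{thm}

We begin by showing that $T_N\in A$. By Theorem~\ref{eisenstein} we may assume that the block is not Eisenstein. A decomposition group at $N$ acts on $H/H^t$ by the unramified character $\lambda$ taking Frobenius to $T_N$, and on $H^t$ by $\chi\lambda$. Let $\varphi$ be a lift of Frobenius.

If $p=N$, we can choose $\varphi$ with $\chi(\varphi)=1$, and then $2T_N=\tr\varphi\in A$. If $p\ne N$, the residual representation is ramified at $N$. For odd $p$ this follows from Ribet's level lowering theorem~\cite{ribet}, there being no cusp forms of weight two and level one. For $p=2$ it is Tate's theorem~\cite{tate} that no irreducible two-dimensional mod~2 representation is unramified outside~2. So there are $\sigma$ in inertia and $a\in\OO=M_2(A)$ with $\tr((\sigma-1)a)=1$. As $\sigma-1$ kills $H^t$, we have $(\sigma-1)\varphi=T_N(\sigma-1)$. Hence $T_N=\tr((\sigma-1)\varphi a)\in A$.

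For $p=2$ it follows that $B=A[T_2]$, and that $A$ is the span of the $T_m$ with $m$ odd. This is the first assertion. For $p=N$ it follows that $A=B$. For the other odd primes $A=B$ as well, because $\T\otimes\Z_p$ is generated by the $T_m$ with $m$ prime to $p$ (\cite[Lemma~4.1]{DDT}).

Suppose that $p=2$, and let $e\in B$ be the idempotent belonging to the maximal ideals which contain $T_2$. By Theorem~\ref{doubling}, $e$ kills $D_H\oplus T_2D_H$. So $e$ lies in $A+2B$, the orthogonal complement of $D_H$. This ring is local, so $e$ is 0 or 1. If $T_2$ is not a unit we must have $e=1$. Then $D_H=0$, and again $A=B$.

In all the cases of the second assertion, $H$ is free of rank two over $B$ by Mazur's multiplicity one theorem~\cite[II.14.2, II.15.2]{mazur}. Since $\OO=M_2(A)$, the trace identifies the right side of (\ref{free}) with $A$, and it kills the tensors $x\otimes x$. This proves Theorem~\ref{other}.

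\section{Multiplicative subgroups of $J[2]$}

Mazur~\cite{mazur} and Vatsal~\cite{vatsal} studied subgroups of modular Jacobians whose Cartier dual is constant. We need a statement in which the hypothesis is only local.

\begin{thm}\label{multiplicative}
Let $M\subset J[2]$ be a $G$-stable subgroup whose closure in the N\'eron model over $\Z_2$ is of multiplicative type. Then $M\subset\Sigma$.
\end{thm}

We use the main theorem of~\cite{CDT}. Let $F$ be a holomorphic function on the upper half plane which is modular of integral weight for a finite index subgroup of $\mathrm{SL}_2(\Z)$, and meromorphic at the cusps. The theorem says that if its expansion lies in $\Z[\![q]\!]$, then $F$ is modular for a congruence subgroup.

Let $J'\to J$ be the isogeny dual to $J\to J/M$, and let $\mathcal J'\to\mathcal J$ be its extension to N\'eron models over $\Z$. This map is \'etale. Over $\Z[1/2]$ this holds because its degree is a power of~2. Over $\Z_2$ it is an isogeny of abelian schemes whose kernel is the Cartier dual of a group of multiplicative type.

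Let $\mathcal X$ be the smooth locus of the model of $X$ over $\Z$ constructed in~\cite{DR}. It contains the section $\infty$, and the completion along this section has coordinate ring $\Z[\![q]\!]$. The Abel--Jacobi map based at $\infty$ extends to $\mathcal X\to\mathcal J$. Put $\mathcal Z=\mathcal X\times_{\mathcal J}\mathcal J'$. It is \'etale over $\mathcal X$ and has the section $(\infty,0)$. So the $\Z[\![q]\!]$-point of $\mathcal X$ lifts to $\mathcal Z$.

The generic fibre $Z$ is a geometrically connected unramified cover of $X$. It is the modular curve of a finite index subgroup $\Gamma\subset\Gamma_0(N)$ containing $-1$, and we may assume that $i\infty$ maps to $(\infty,0)$.

Let $F\in\Q(Z)$ be regular away from the cusps. A nonzero integer multiple of $F$ is regular on the part of $\mathcal Z$ where $j$ is finite, so its expansion lies in $\Z(\!(q)\!)$. After multiplying by a power of $\Delta$ we can apply~\cite{CDT}, and we find that $F$ is invariant under a congruence subgroup. Finitely many such $F$ generate the function field of $Z$. Hence $\Gamma$ is a congruence subgroup.

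As $Z\to X$ is unramified, the cusps of $\Gamma$ have widths 1 and $N$. Wohlfahrt's theorem~\cite{wohlfahrt} then gives $\Gamma\supset\Gamma(N)$. The cusp $i\infty$ has width one, so $\Gamma\supset\Gamma_1(N)$. The line bundles in $M$ become trivial on $Z$ by construction, and therefore on $X_1(N)$. This proves Theorem~\ref{multiplicative}.

\section{Unramified points of $J[2]$}\label{unramified}

If $z\in J(k)[2]$ is the class of a divisor $Z$ with $2Z=\mathrm{div}(F)$, put $\dlog z=dF/F$. This defines a $\T$-linear injection
$$\dlog:J(k)[2]\otimes k\hookrightarrow S\otimes k;$$
see~\cite{serre} and~\cite[II.14]{mazur}. Let $W$ be the ring of Witt vectors of $k$, and $K$ its field of fractions.

\begin{thm}\label{companion}
If $z\in J(k)[2]$ is the reduction of a point of $J(K)[2]$, then $\dlog z\in(D\oplus T_2D)\otimes k$.
\end{thm}

This is a statement of the same kind as the companion form theorems of Gross~\cite{gross} and Coleman--Voloch~\cite{CV}. We prove it directly, with a Fermat quotient operator of the sort used by Buium~\cite{buium}.

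Represent the point of $J(K)[2]$ by a horizontal divisor $Z$ on the regular scheme $X_W$. The special fibre of $X_W$ is irreducible and principal, so $2Z=\mathrm{div}(F)$ on $X_W$ for some function $F$. Near each point, $F$ is a square times a unit. After multiplying $F$ by a square and by a unit of $W$, we may assume that $F(q)\in1+qW[\![q]\!]$. Write $\dlog z=f(q)\,dq/q$; this is the reduction of $dF/F$.

Let $\mathcal Y$ be the modular curve of level $\Gamma_1(N)\cap\Gamma_0(2)$ over $W$. By~\cite{DR} it is regular, and its special fibre consists of two copies of $Y$ crossing transversally at the supersingular points. Let $\pi_1,\pi_2:\mathcal Y\to X_W$ be the maps which forget, and divide by, the subgroup of order~2. We identify $Y$ with the component on which this subgroup is the kernel of Frobenius. There $\pi_1$ is the natural map, and $\pi_2$ is $\pi_1$ followed by the Frobenius of $X_{\F_2}$.

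Let $u$ be a function on $X_W$ which is a unit at the generic point of $X_k$. Write $u^\phi$ for the result of applying the Frobenius of $W$ to its coefficients. Then $\pi_2^*(u^\phi)/\pi_1^*(u)^2$ restricts to 1 on $Y$, so we can define
$$\delta(u)=\frac12\left(\frac{\pi_2^*(u^\phi)}{\pi_1^*(u)^2}-1\right)\bigg|_Y.$$
This is fixed by the diamond operators, so it is a function on $X_k$. We have $\delta(uv)=\delta(u)+\delta(v)$, and in particular $\delta$ kills squares.

Suppose that $u$ is a unit at $P\in X(k)$. Then the expression in brackets is regular at the points of $Y$ above $P$, and is divisible by a local equation $s$ of $Y$. If $P$ is not supersingular we can take $s=2$, and $\delta(u)$ is regular. If $P$ is supersingular, then $2=st$ where $t$ restricts to a uniformiser on $Y$, and $\delta(u)$ has at most a simple pole on $Y$.

It follows that $y=\delta(F)$ is admissible. Evaluating on the Tate curve gives
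$$F^\phi(q^2)/F(q)^2\equiv1+2y(q)\pmod4.$$
So $y$ vanishes at $\infty$. By $(*)$ and the residue theorem it also vanishes at the other cusp. Thus $y\in L\otimes k$, and $y\,dq/q\in T_2D\otimes k$.

Take the logarithmic derivative of the congruence with respect to $q\,d/dq$, and divide by~2. This gives
$$f^\phi(q^2)-f(q)=q\,dy/dq\quad\text{in }k[\![q]\!].$$
Hence $f$ and $y$ have the same coefficients of odd index, so $(f-y)\,dq/q\in D\otimes k$. This proves Theorem~\ref{companion}.

\section{The ordinary blocks}

\begin{thm}\label{ordinary}
For an ordinary block, the torsion subgroups of $U(H)$ and $\Lambda(H)$ are dual to $D_H\oplus T_2D_H$ and $D_H$ respectively.
\end{thm}

Let $r$ be the rank of $B$, and fix a decomposition group at~2. By the Eichler--Shimura relation, the 2-divisible group with Tate module $H$ is ordinary. Let $H^0\subset H$ be the Tate module of its multiplicative part, and put $H^e=H/H^0$. These are free of rank $r$ over $\Z_2$, and dual to each other under the Weil pairing. Inertia acts by $\chi$ on $H^0$ and trivially on $H^e$.

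Let $\varphi$ be a lift of Frobenius with $\chi(\varphi)=1$. Then $\varphi+2\varphi^{-1}$ acts on $H^e$ as $T_2$. By duality $\varphi^{-1}+2\varphi$ acts on $H^0$ as $T_2$.

Reduction identifies $H^e/2H^e$ with the part of $J(k)[2]$ in our block. Comparing dimensions, we see that $\dlog$ gives $H^e\otimes k\cong\Hom(B,k)$. So $H^0\otimes k\cong B\otimes k$, and by Nakayama's lemma $H^0$ is free of rank one over $B$. Let $h$ be a generator.

We claim that $H=\OO h$. Since $B=A[T_2]$, the module $\OO h$ contains $H^0$. The annihilator $M$ of $\OO h$ in $H/2H\subset J[2]$ is therefore contained in $H^0/2H^0$, and it is stable under $G$. Theorem~\ref{multiplicative} shows that $M\subset\Sigma$. The block is not Eisenstein, so $M=0$. The claim follows by Nakayama's lemma.

Let $\ia$ be the left ideal of $\OO$ that kills $h$. By (\ref{relations}), the map $ah\otimes bh\mapsto a^*b$ is an isomorphism
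$$U(H)\cong\OO/(\ia+\ia^*),$$
with inverse $b\mapsto h\otimes bh$.

Let $\mathcal B=\{a\in\OO: ah\in H^0\}$. This is the stabiliser of $H^0$, so it is a subring; it contains $A$, so it is stable under $*$. Define $\alpha:\mathcal B\to B$ by $ah=\alpha(a)h$. This is a surjective ring homomorphism with kernel $\ia$. Hence $\ia^*$ is a two-sided ideal of $\mathcal B$, and $\itr=\alpha(\ia^*)$ is an ideal of $B$. Since $\OO/\mathcal B\cong H^e$, we get an exact sequence
\begin{equation}\label{sequence}
0\to B/\itr\to U(H)\to H^e\to0.
\end{equation}

For $a\in\ia$ we have $\alpha(a^*)=\tr a$. So the $B$-ideal $\itr$ \emph{is contained in $A$}. For $\sigma$ in inertia, $\sigma-\chi(\sigma)$ lies in $\ia$ and has trace $1-\chi(\sigma)$. Taking $\chi(\sigma)=-1$ shows that $2\in\itr$. Thus the torsion of $U(H)$ is $B/\itr$, and it is killed by~2.

The tensor $ah\otimes ah$ corresponds to $a^*a=\det a$, and every element of $A$ is a determinant. By (\ref{sequence}), $\Lambda(H)$ is an extension of $H^e$ by $B/A$. The group $B/A$ is killed by~2, so it is dual to $D_H$ by Theorem~\ref{other}. This proves the assertion about $\Lambda(H)$.

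It remains to find the dual of $B/\itr$. If $t\in\itr$, then $t$ and $tT_2$ both lie in $A$, so both are orthogonal to $D_H$. Hence
\begin{equation}\label{inclusion}
D_H\oplus T_2D_H\subset\Hom(B/\itr,\F_2).
\end{equation}
For $\sigma$ in inertia, $1-\sigma=(\sigma-\chi(\sigma))^*$ lies in the right ideal $\ia^*$ of $\OO$. So
$$(\sigma-1)H=(\sigma-1)\OO h\subset\ia^*h=\itr H^0.$$
The inertia coinvariants of $H/2H$ therefore have dimension at least $r+\dim B/\itr$. By the Weil pairing the same is true of the invariants, which are points of $J(K)[2]$. The kernel of reduction on $H/2H$ has dimension $r$, so their reductions span a subspace of $J(k)[2]$ of dimension at least $\dim B/\itr$. Theorem~\ref{companion} and the injectivity of $\dlog$ now give
$$\dim B/\itr\le\dim(D_H\oplus T_2D_H).$$
So (\ref{inclusion}) is an equality, and Theorem~\ref{ordinary} is proved.

\medskip

We can now add up the blocks. By Theorems~\ref{eisenstein} and~\ref{other}, $D_H=0$ unless the block is ordinary. So the ordinary blocks together contribute $D\cong S_1$ to $\Brt(J)$, and $D\oplus T_2D\cong S_1\oplus S_1$ to $\Brt(X\times X)$. The Eisenstein blocks contribute nothing to the first group and $\Z/n\Z$ to the second. The remaining blocks contribute nothing to either. With Theorem~\ref{reduction}, this proves Theorem~\ref{main}.

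\section{Examples}

Let $c=\dim S_1$ and let $g$ be the genus of $X$. Theorem~\ref{doubling} gives $c\le g/2$.

Suppose that $N\equiv3\pmod4$. The class number $h(-N)$ is odd, so the characters of the class group remain distinct modulo a prime above~2. The cuspidal theta series attached to them reduce to $(h(-N)-1)/2$ distinct eigenforms in $S_1\otimes k$. Hence $c\ge(h(-N)-1)/2$, and Siegel's theorem gives the lower bound stated in the introduction. The two bounds on $c$ are enough to fill in the following table.
$$\begin{array}{c|c|c|c}
N&g&\Brt(J)&\Brt(X\times X)\\ \hline
11&1&0&\Z/5\\
17&1&0&\Z/4\\
19&1&0&\Z/3\\
23&2&\Z/2&\Z/11\oplus(\Z/2)^2\\
31&2&\Z/2&\Z/5\oplus(\Z/2)^2\\
47&4&(\Z/2)^2&\Z/23\oplus(\Z/2)^4\\
71&6&(\Z/2)^3&\Z/35\oplus(\Z/2)^6
\end{array}$$

Not all of the classes come from forms in characteristic zero. At level 1429 Mestre found a mod~2 eigenform of weight one whose Galois representation has image $\mathrm{SL}_2(\F_8)$, and which therefore does not lift to a weight one eigenform; see his appendix to~\cite{edixhoven}. Its conjugates account for a subgroup $(\Z/2)^3$ of $\Brt(J_0(1429))$.

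Some classes can be written down using elliptic curves. By~\cite{kilford}, $J_0(431)$ contains elliptic curves $E_1$ and $E_2$ with $E_1[2]\cong E_2[2]$ and $E_1\cap E_2=0$. Consider the composite
$$J[2]\to E_1[2]\cong E_2[2]\subset J[2],$$
where the first map is dual to the inclusion of $E_1$. Its image is $E_2[2]$, while the image of its adjoint is $E_1[2]$. Hecke operators are self-adjoint, so the composite does not lie in $\T/2\T$. It therefore defines a nonzero element of $\Brt(X_0(431)\times X_0(431))$.

At composite level the ring $\End(J)$ need not be commutative, and the Hecke operators at the bad primes need not lie in the ring of traces. Our method does not cover this case.

\begin{question}
Let $N$ be odd and squarefree. Can the non-Eisenstein part of $\Brt(J_0(N))$ be described by weight one forms modulo~2 together with congruences to forms of lower level?
\end{question}

\end{document}
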